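\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tri}{\overrightarrow{C_3}}

\begin{document}

\title{The optimal ratio for covering a given graph or directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed graph or oriented graph $H$, the $H$-cover problem asks for a smallest set of edges meeting all copies of $H$ in a given host. We define a parameter $\rho(H)$ and prove that, for almost all $H$ and in particular for all cliques and tournaments, it equals each of the following: the supremum of the ratio between covering and fractional packing, the best ratio between covering and packing in $n$-vertex hosts up to an error $o(n^2)$, and, under the Unique Games Conjecture, the threshold for polynomial time approximation.

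For undirected $H$ the parameter is the size of a maximum cut of $H$. Hence the known $\lfloor k^2/4\rfloor$-approximation for covering $k$-cliques is optimal. A separate argument shows the same for the $(k-1)$-approximation of Kortsarz, Langberg and Nutov for odd cycles. For the directed triangle the parameter lies between $1.513$ and $1.647$. This disproves the conjecture of McDonald, Puleo and Tennenhouse that the ratio is at most $3/2$, and improves the bound $9/5$ of Cooper et al.
\end{abstract}

\section{Introduction}

Let $H$ be a fixed undirected or oriented graph. For a host $D$, which is undirected or directed accordingly, $\tau_H(D)$ is the least number of edges that meet all copies of $H$, and $\nu_H(D)$ is the largest number of edge-disjoint copies. Their linear programming relaxations have a common value $\tau_H^*(D)=\nu_H^*(D)$, which lies between them. Computing $\tau_H(D)$ is the \emph{$H$-cover problem}. There are two basic questions: by what factor can $\tau_H$ exceed the packing parameters, and how well can it be approximated? The trivial bound for both is $|E(H)|$.

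The first question goes back to Tuza's conjecture $\tau_{K_3}\le2\nu_{K_3}$ \cite{tuza}, which is still open; see \cite{haxell,wang} for partial results. Krivelevich \cite{kriv} proved that $\tau_{K_3}\le2\nu^*_{K_3}$. His bound was extended to $K_k$, with ratio $\lfloor k^2/4\rfloor$, by Yuster \cite{yuster12}, and to odd cycles $C_k$, with ratio $k-1$, by Kortsarz, Langberg and Nutov \cite{KLN}. All of these proofs give approximation algorithms.

Much less is known in the other direction. Gishboliner and Honest \cite{GH} recently showed that $H$-cover is NP-hard whenever $H$ contains a cycle. Yet for cliques and undirected cycles, the best hardness factor of which we are aware is the factor $2$ inherited from vertex cover \cite{KLN,GH}. For \emph{vertex} deletion, in contrast, Guruswami and Lee \cite{GL17} proved nearly tight hardness for all $2$-connected $H$. The general conversion of integrality gaps into hardness \cite{KMTV} does not apply here, since the hypergraphs it produces need not consist of the $H$-copies of a graph.

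In the directed setting, McDonald, Puleo and Tennenhouse \cite{MPT} proved $\tau_{\tri}\le2\nu_{\tri}$ for the directed triangle $\tri$, and conjectured that $2$ can be replaced by $3/2$. Cooper, Grzesik, Kabela and Kr\'al' \cite{CGKK} proved $\tau_{\tri}\le1.8\,\nu^*_{\tri}$. Yuster \cite{yuster23} introduced a parameter $f(H)$ satisfying $\tau_H\le f(H)\nu_H^*$ for every directed graph $H$. His paper is our starting point.

We determine the optimal ratio to $\nu_H^*$ and the optimal approximation ratio for almost every $H$. Recall that $H$ is a \emph{core} if every homomorphism from $H$ to itself is an automorphism. Call $Z\subseteq V(H)$ \emph{flat} if $H[Z]$ has a homomorphism to a single edge, or to a single arc in the directed case.

\begin{definition}
An undirected or oriented graph $H$ is \emph{solid} if it is a core with at least three vertices and $H-Z$ is (weakly) connected for every flat set $Z$.
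\end{definition}

Cliques and tournaments on at least three vertices are solid. So are almost all graphs on $h$ vertices: they are cores \cite{HN}, their connectivity is linear in $h$, and their flat sets have size $O(\log h)$. Every orientation of a solid graph is solid.

We call a problem \emph{UG-hard} if it is NP-hard under Khot's Unique Games Conjecture \cite{khot}. A proof of that conjecture has been announced \cite{openai}; granting it, UG-hard may be read as NP-hard. Our combinatorial statements do not depend on it. We say that $H$-cover has \emph{threshold} $\rho$ if it has a deterministic polynomial time $\alpha$-approximation for every $\alpha>\rho$, while approximating $\tau_H$ within any $\alpha<\rho$ is UG-hard.

We begin with two consequences of the main result. Let $b(H)$ be the number of edges in a maximum cut of $H$.

\begin{theorem}\label{t:undirected}
Let $H$ be a solid undirected graph. Then $\sup_D\tau_H(D)/\nu_H^*(D)=b(H)$, and $H$-cover has threshold $b(H)$. In particular, $K_k$-cover has threshold $\lfloor k^2/4\rfloor$.
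\end{theorem}

\begin{theorem}\label{t:triangle}
There are arbitrarily large oriented graphs $D$ with $\tau_{\tri}(D)>1.513\,\nu_{\tri}(D)$, so the conjecture of McDonald, Puleo and Tennenhouse is false. On the other hand, $\tau_{\tri}(D)\le1.647\,\nu^*_{\tri}(D)$ for every arc-weighted directed multigraph $D$.
\end{theorem}

The constant $1.647$ relies on an inequality verified numerically in \cite{KKR}. Without it we obtain $3(2-\sqrt2)<1.758$.

The general statement needs the following parameter.

\begin{definition}
A \emph{template} of order $r$ for $H$ is a function $g:[r]^2\to[0,1]$, symmetric if $H$ is undirected, such that
\[
\sum_{ab\in E(H)}g(\varphi(a),\varphi(b))\le1\qquad\text{for every map }\varphi:V(H)\to[r].
\]
A random template $g$ of order $r$ \emph{has ratio $\alpha$} if $\Pr[g(i,j)\le x]\le\alpha x$ for all $x\ge0$, where $i,j$ are uniform in $[r]$ and $g,i,j$ are independent. Let $\rho(H)$ be the infimum of the ratios of random templates of all orders.
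\end{definition}

\begin{theorem}\label{t:upper}
For every $H$ and every weighted (directed) multigraph $D$ we have $\tau_H(D)\le\rho(H)\nu_H^*(D)$. For every $\alpha>\rho(H)$, weighted $H$-cover has a deterministic polynomial time $\alpha$-approximation algorithm.
\end{theorem}

Theorem \ref{t:upper} is easy. It formalizes rounding by independent random vertex labels, as used in \cite{CGKK,yuster23} and, for a problem on paths, by Kalantarzadeh, Klein and Reis \cite{KKR}. Our main result is that no other method does better.

\begin{theorem}\label{t:main}
Let $H$ be solid or a directed cycle of length at least $3$, and let $\alpha<\rho(H)$.
\begin{itemize}
\item[(a)] For some $c>0$ and infinitely many $n$, there is an $n$-vertex host $D$ with $\tau_H(D)\ge\alpha\nu_H^*(D)+cn^2$.
\item[(b)] It is UG-hard to approximate $\tau_H(D)$ within a factor $\alpha$.
\end{itemize}
In both parts the hosts are simple and unweighted, and they are oriented if $H$ is.
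\end{theorem}

Since $\nu_H^*(D)\le\nu_H(D)+o(n^2)$ for simple $n$-vertex hosts \cite{HR,NY}, the dense setting is also settled.

\begin{corollary}
For $H$ as in Theorem \ref{t:main}, the least constant $C$ such that $\tau_H(D)\le C\nu_H(D)+o(n^2)$ for all simple $n$-vertex hosts is $\rho(H)$.
\end{corollary}

Undirected cycles of length at least $4$ are not solid. We treat them by a different construction, which shows that the algorithm of \cite{KLN} for odd cycles is optimal.

\begin{theorem}\label{t:cycles}
Let $k\ge3$ and $\alpha<k-1$. There is a graph $D$ with $\tau_{C_k}(D)>\alpha\nu^*_{C_k}(D)$, and approximating $\tau_{C_k}$ within a factor $\alpha$ is UG-hard under randomized reductions.
\end{theorem}

Section \ref{s:prelim} collects the tools we need. Section \ref{s:rho} estimates $\rho(H)$, and thereby reduces Theorems \ref{t:undirected} and \ref{t:triangle} to Theorems \ref{t:upper} and \ref{t:main}. Section \ref{s:round} proves Theorem \ref{t:upper} and gives a dual description of $\rho(H)$. The main construction is in Section \ref{s:construction}. Theorems \ref{t:main} and \ref{t:cycles} are proved in Sections \ref{s:main} and \ref{s:cycles}.

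\section{Preliminaries}\label{s:prelim}

Throughout, $h=|V(H)|$ and $m=|E(H)|$. We use directed terminology for both settings. In the undirected one, an arc is an edge and can be read in either order, in-neighbors and out-neighbors are neighbors, and templates and kernels for $H$ are symmetric.

A \emph{kernel} on a finite set $\Omega$ is a function $W:\Omega^2\to[0,1]$, and $\E W$ is its average. For kernels indexed by the arcs of $H$, put
\[
t\big((W_e)_e\big)=\E\prod_{e=ab\in E(H)}W_e(x_a,x_b),
\]
where the $x_a$ are independent and uniform in $\Omega$. We use the weak regularity lemma of Frieze and Kannan \cite{FK} for an arbitrary measure.

\begin{lemma}\label{l:reg}
Let $\mu$ be a probability measure on $\Omega^2$, let $f:\Omega^2\to[0,1]$ and let $\eta>0$. There is a partition of $\Omega$ into at most $4^{1/\eta^2}$ parts such that the function $W$ obtained by $\mu$-averaging $f$ over each product of two parts satisfies
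\[
\big|\E_\mu[(f-W)(x,y)\phi(x)\psi(y)]\big|\le\eta\qquad\text{for all }\phi,\psi:\Omega\to[-1,1].
\]
\end{lemma}
\begin{proof}
Start with the trivial partition, and set $W=0$ on null products. If the inequality fails, then it fails for some $\pm1$-valued $\phi,\psi$. Refining by these functions increases $\E_\mu W^2\in[0,1]$ by more than $\eta^2$.
\end{proof}

A \emph{$q$-system} consists of a set $V$ of size $n$ and a set $\cE$ of tuples $(v_i)_{i\in\Z_q}$ with entries in $V$, repetitions allowed. Its \emph{degree} is the largest number of tuples in which one element occurs.
\begin{itemize}
\item It is \emph{$\varepsilon$-cyclic} if there is a map $\chi:V\to\Z_q\cup\{*\}$, taking each residue at most $n/q$ times and the value $*$ at most $\varepsilon n$ times, such that for every tuple there is $c\in\Z_q$ with $\chi(v_i)\in\{c+i,*\}$ for all $i$.
\item It is \emph{$\varepsilon$-rich} if every set of at least $\varepsilon n$ elements contains all entries of some tuple.
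\end{itemize}
By taking a maximal family of disjoint tuples, we see that in an $\varepsilon$-rich system
\begin{equation}\label{e:rich}
\text{every set of at least $2\varepsilon n$ elements contains at least $\varepsilon n/q$ tuples.}
\end{equation}
The \emph{trivial system}, with one element and one tuple, is $\varepsilon$-rich.

The next lemma is a variant of results of Svensson \cite{svensson} and of Guruswami and Lee \cite{GL16}. We include the standard reduction because we need bounded degree and this particular form of completeness.

\begin{lemma}\label{l:ug}
For all $q\ge2$ and $\varepsilon>0$ there is $\Delta$ such that it is UG-hard to distinguish $\varepsilon$-cyclic from $\varepsilon$-rich $q$-systems of degree at most $\Delta$.
\end{lemma}
\begin{proof}
A unique game is a bipartite multigraph with sides $Y,Z$ and a permutation $\pi_{yz}$ of $[R]$ on each edge. A labeling $\ell$ satisfies $yz$ if $\ell(y)=\pi_{yz}(\ell(z))$. The value is the largest fraction of edges that can be satisfied. We use the conjecture in the following form. For every $\zeta>0$ there is $d$ such that, for every $\eta>0$ and a suitable $R$, it is NP-hard to distinguish value at least $1-\eta$ from value at most $\zeta$ in biregular games with degrees at most $d$. The degree condition follows by applying expander degree reduction \cite{MR} to each side. This keeps the constraints bijective, does not lower the value, and raises it by an amount that tends to $0$ as the degree of the expander grows.

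Let $\Omega$ consist of $\lceil2/\varepsilon\rceil$ symbols of each color in $\Z_q$ and one symbol $*$, of color $*$. Define a distribution $\mu$ on $\Omega^{\Z_q}$ as follows. Choose $c\in\Z_q$ uniformly. Then, independently for each $i$, let entry $i$ be $*$ with probability $1/|\Omega|$, and otherwise a uniform symbol of color $c+i$. The marginals are uniform, and the support is connected under changes of a single entry. Hence Mossel's theorem \cite[Theorem 1.14]{mossel}, in its usual low-degree form, gives $\theta>0$ and $k$, independent of $R$, with the following property. If $f:\Omega^R\to[0,1]$ has mean at least $\varepsilon/2$ and all its degree-$k$ influences are below $\theta$, then $\E\prod_if(x^i)>0$ for $(x^i)_i\sim\mu^{\otimes R}$. Recall that degree-$k$ influences are convex in $f$ and sum to at most $k$.

Take $\zeta<\varepsilon\theta^2/(8k)$ and $\eta=\varepsilon/(2d)$, and let $V=Z\times\Omega^R$. For every $y$, all edges $yz_i$ ($i\in\Z_q$, not necessarily distinct), and every $(x^i)_i$ in the support of $\mu^{\otimes R}$, include the tuple $((z_i,x^i\circ\pi_{yz_i}))_i$. The degree is bounded in terms of $q$ and $\varepsilon$.

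Suppose that $\ell$ has value at least $1-\eta$. Let $\chi(z,x)$ be the color of $x_{\ell(z)}$ if all edges at $z$ are satisfied, and $*$ otherwise. This shows that the system is $\varepsilon$-cyclic.

Suppose that a set of density at least $\varepsilon$ contains no tuple. Let $f_z$ be its indicator on $\{z\}\times\Omega^R$, and let $f_y(x)$ be the average of $f_z(x\circ\pi_{yz})$ over the edges at $y$. Then $\E\prod_if_y(x^i)=0$ for all $y$. At least an $\varepsilon/2$ fraction of the $y$ have $\E f_y\ge\varepsilon/2$, and each of these has a coordinate $\ell(y)$ of influence at least $\theta$. By convexity, for at least a $\theta/2$ fraction of its edges $yz$, the coordinate $\pi_{yz}^{-1}(\ell(y))$ has influence at least $\theta/2$ on $f_z$. Each $f_z$ has at most $2k/\theta$ such coordinates. Labeling $z$ by a random one gives expected value at least $\varepsilon\theta^2/(8k)>\zeta$.
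\end{proof}

\section{The parameter $\rho(H)$}\label{s:rho}

A random template has ratio $\alpha$ exactly when $g(i,j)$ stochastically dominates the uniform distribution on $[0,1/\alpha]$. Averaging the defining inequality over $\varphi$ gives $\E g\le1/m$. Together with the constant template, this shows that $m/2\le\rho(H)\le m$.

For a graph $L$ with at least one arc, let $d_L$ be the fraction of pairs in $V(L)^2$ that are arcs. Let $b_L$ be the largest number of arcs of $H$ that a map $V(H)\to V(L)$ sends to arcs. In this notation the parameter of \cite{yuster23} is $f(H)=\inf_L\max\{m(1-d_L),b_L\}$.

\begin{proposition}\label{p:cut}
If $H$ is directed, then $\rho(H)\le f(H)$. If $H$ is undirected, then $\rho(H)=b(H)$.
\end{proposition}
\begin{proof}
Choose $y$ uniformly in $[0,1/m]$. Let $g$ equal $(1-(m-b_L)y)/b_L$ on the arcs of $L$, and $y$ on all other pairs. The first value is uniform in $[1/m,1/b_L]$. In particular it is at least $y$, so $g$ is a template. If $b_L=m$, it has ratio $m$. Otherwise the distribution function of $g(i,j)$ is piecewise linear through $(0,0)$, $(1/m,1-d_L)$ and $(1/b_L,1)$. In both cases $\rho(H)\le\max\{m(1-d_L),b_L\}$.

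For undirected $H$, the choice $L=K_2$ gives $\rho(H)\le b(H)$. Conversely, mapping the two sides of a maximum cut to $i$ and $j$ shows that every symmetric template has $g(i,j)\le1/b(H)$. Thus every ratio is at least $b(H)$.
\end{proof}

For directed graphs $\rho(H)$ can be smaller than $f(H)$; recall that $f(\tri)=2$. The cosine test in the next proof was used in \cite{KKR} for the difference of two independent identically distributed variables. Here it has to be applied to arbitrary templates.

\begin{proposition}\label{p:triangle}
$\frac32+\frac1{75}\le\rho(\tri)\le1.647$.
\end{proposition}
\begin{proof}
By \cite[Claim 1]{KKR}, there is a distribution on $[0,1]$ for which independent samples satisfy $\Pr[\xi-\xi'\le y]\le0.549(1+y)$ for all $y\ge-1$. The uniform distribution satisfies this with $2-\sqrt2$ in place of $0.549$. Take independent samples $\xi_1,\dots,\xi_r$ and put $g(i,j)=(1+\xi_j-\xi_i)/3$. This random template has ratio $1.647+3/r$, where the last term accounts for $i=j$. The upper bound follows.

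Now let $g$ have ratio $\alpha$, and put $d=\frac13-\frac1{2\alpha}$ and $\omega=3\pi\alpha$. First fix an outcome of $g$, and set
\[
\theta=g-\tfrac13,\qquad \delta=-\E_{i,j}\theta(i,j)\ge0,\qquad X(i)=-\E_l\theta(l,i),\qquad Y(j)=-\E_l\theta(j,l).
\]
Both $X$ and $Y$ have mean $\delta$. Averaging $\theta(i,j)+\theta(j,l)+\theta(l,i)\le0$ over $l$ gives
\[
\theta(i,j)\le S:=X(i)+Y(j).
\]
Averaging this over $j$ gives $X(i)+Y(i)\ge-\delta$, and hence $\E_i|X(i)+Y(i)|\le4\delta$. Let $z$ and $z'$ be the means of $\exp(\mathrm i\omega X)$ and $\exp(-\mathrm i\omega Y)$. Then $|z-z'|\le\min\{2,4\omega\delta\}$, so
\begin{equation}\label{e:cos}
\E_{i,j}\cos\omega S=\operatorname{Re}(z\overline{z'})\ge-\tfrac14|z-z'|^2\ge-2\omega\delta.
\end{equation}

Next let $g$ be random, and let $U$ be uniform in $[0,1/\alpha]$. Since $g(i,j)$ dominates $U$, we have $0\le\E\delta\le d$, and there is a coupling with $S\ge U-\frac13$. In this coupling $\E|S-(U-\frac13)|=2\E\delta+d\le3d$. By \eqref{e:cos},
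\[
-2\omega d\le\E\cos\omega S\le\E\cos\omega(U-\tfrac13)+3\omega d=-\frac2{3\pi}\cos\omega d+3\omega d.
\]
So $y=\omega d=\pi(\alpha-\frac32)$ satisfies $5y\ge\frac2{3\pi}\cos y$. For $0\le y\le\pi/75$ the left side is below $0.21$ and the right side is above $0.21$. Hence $\alpha>\frac32+\frac1{75}$.
\end{proof}

Theorems \ref{t:undirected} and \ref{t:triangle} follow from these two propositions and Theorems \ref{t:upper} and \ref{t:main}.

\section{Rounding and its dual}\label{s:round}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $\alpha>\rho(H)$ and take a random template $g$ of ratio less than $\alpha$. For a small rational $\eta>0$, replace $g$ by $\eta\lceil(1-m\eta)g/\eta\rceil$. The result is a random template of ratio $\alpha$ with finitely many outcomes.

Let $c$ be an optimal fractional cover of $D$, so the arcs of each copy of $H$ have total $c$-value at least $1$. Choose $\varphi:V(D)\to[r]$ uniformly, and delete each arc $e=uv$ with $c(e)\ge g(\varphi(u),\varphi(v))$. A surviving copy of $H$ would have total $c$-value less than $1$, so none survives. An arc $e$ is deleted with probability at most $\alpha c(e)$, so the expected deleted weight is at most $\alpha\nu^*_H(D)$. For a deterministic algorithm, try every outcome of $g$ and choose $\varphi$ by the method of conditional expectations.
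\end{proof}

A \emph{$q$-template} is a function $\gamma:[r]^2\to\{0,\dots,q\}$, for some $r$, such that $\sum_{ab\in E(H)}\gamma(\varphi(a),\varphi(b))<q$ for every map $\varphi$. Let $p_j(\gamma)$ be the fraction of pairs on which $\gamma<j$.

\begin{lemma}\label{l:dual}
Let $1\le\alpha<\rho(H)$. There are $q\ge2$, positive integers $w_1,\dots,w_q$ and a number $\beta>\alpha\sum_jw_jj/q$ such that $\sum_jw_jp_j(\gamma)\ge\beta$ for every $q$-template $\gamma$.
\end{lemma}
\begin{proof}
Choose $q$ with $\alpha(1+2m/q)<\rho(H)$, and let $\mathcal K\subseteq[0,1]^q$ be the closed convex hull of the vectors $(p_j(\gamma))_j$. Suppose that $\mathcal K$ meets the set $\{p:p_j\le\alpha j/q\text{ for all }j\}$. Then some random $q$-template with finitely many outcomes satisfies $\Pr[\gamma<j]\le\alpha(j+1)/q$ for $1\le j\le q$, and hence for all integers $j\ge-1$. By repeating indices we may give all outcomes the same order. Now $g=(\gamma+2)/(q+2m)$ is a random template, and $g\le x$ exactly when $\gamma<\lfloor(q+2m)x\rfloor-1$. So $g$ has ratio $\alpha(1+2m/q)$, a contradiction.

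The two convex sets are therefore strictly separated by a linear functional, whose coefficients must be nonnegative. Perturb and scale them to make them positive integers.
\end{proof}

We need a version of this inequality that tolerates a few violations. Call a vector $(j_e)\in\{0,\dots,q\}^{E(H)}$ \emph{long} if $\sum_ej_e\ge q$.

\begin{lemma}\label{l:stable}
Let $q,w_j,\beta$ be as in Lemma \ref{l:dual}. For every $\xi>0$ there is $\varepsilon_1>0$ with the following property. If kernels $W_0,\dots,W_q$ on a common set satisfy $\E W_0\ge1-\varepsilon_1$, and $t((W_{j_e})_e)\le\varepsilon_1$ for every long vector, then $\sum_{j=1}^qw_j(1-\E W_j)\ge\beta-\xi$.
\end{lemma}
\begin{proof}
Fix a small $\eta\in(0,1/2)$ and a large $r$. Let $\gamma(x,y)$ be the largest $j$ with $W_j(x,y)\ge\eta$, or $0$ if there is none. The latter case occurs for at most a $2\varepsilon_1$ fraction of the pairs. So for independent uniform points $y_a$,
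\[
\Pr\Big[\sum_{ab\in E(H)}\gamma(y_a,y_b)\ge q\Big]\le\varepsilon_2:=2m\varepsilon_1+(q+1)^m\eta^{-m}\varepsilon_1.
\]
Sample independent uniform points $x_1,\dots,x_r$. Put $\gamma'(i,i')=\gamma(x_i,x_{i'})$ for $i\ne i'$, and $\gamma'(i,i)=0$.

Fix a map $\varphi:V(H)\to[r]$ and a long vector that vanishes on the arcs collapsed by $\varphi$. Let $p$ be the probability that $\gamma'(\varphi(a),\varphi(b))=j_{ab}$ on all other arcs. For each $i$ in the image of $\varphi$ in turn, replace $x_i$ by independent copies $y_a$, $a\in\varphi^{-1}(i)$, and require the event for every choice of copies. By Jensen's inequality the resulting event has probability at least $p^{\prod_i|\varphi^{-1}(i)|}\ge p^{2^h}$. It implies the displayed event, so $p^{2^h}\le\varepsilon_2$.

By the union bound, $\gamma'$ is a $q$-template with probability tending to $1$ as $\varepsilon_1\to0$. Moreover,
\[
\E\,p_j(\gamma')\le1/r+\Pr[W_j<\eta]\le1/r+\eta+1-\E W_j.
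\]
Applying Lemma \ref{l:dual} to $\gamma'$ and taking expectations completes the proof.
\end{proof}

\section{Lower bound construction}\label{s:construction}

In this section $H$ is solid or a directed cycle of length at least $3$. In either case it is a core. Let $T$ be a finite set of \emph{types}. If the arcs of a graph have types, then the \emph{pattern} of a homomorphism from $H$ to this graph is the vector in $T^{E(H)}$ listing the types of the image arcs.

We build a host in which only prescribed patterns occur. Nevertheless, with respect to these patterns, its subgraphs behave as though every pair of vertices carried an arc of every type.

\begin{theorem}\label{t:realize}
Fix $\Delta$ and $\delta>0$. Let $\cA\subseteq T^{E(H)}$ be invariant under the automorphisms of $H$, with every type occurring in at most $\Delta$ members of $\cA$. In time polynomial in $|T|$ one can construct a simple graph $D$, oriented if $H$ is, and a partition of its arcs into nonempty type classes $E_s$, $s\in T$, of equal size, such that:
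\begin{itemize}
\item[(a)] The pattern of every homomorphism $H\to D$ belongs to $\cA$.
\item[(b)] For every $H$-free subgraph $D'$ there are kernels $W_s$ on $V(D)$ such that
\[
\E W_s\ge\frac{|E(D')\cap E_s|}{|E_s|}-\delta\quad\text{for all }s\in T,\qquad t\big((W_{s_e})_e\big)\le\delta\quad\text{for all }(s_e)_e\in\cA.
\]
\end{itemize}
\end{theorem}

We start from a random base graph of constant size and attach a linear system to each of its copies of $H$. Such parity systems are familiar from Cai, F\"urer and Immerman \cite{CFI}. The idea of giving a vertex one coordinate for each configuration to be destroyed appears in the work of Hodkinson and Otto \cite{HO}. Part (b) is a dense model and counting statement in the spirit of \cite{CFZ}, which we prove by sampling blowups of $H$ from $D$.

\subsection*{The base graph}

Greedily partition $\cA$ into $K=m\Delta$ classes $\cA_1,\dots,\cA_K$, so that two members of a class differ in every position. Let $M$ be a large even integer, to be chosen in terms of $H$ and $\delta$. Let $H(M)$ be the blowup of $H$ with independent classes $U_a$, $a\in V(H)$, of size $M$. We call two distributions \emph{close} if their total variation distance is at most $1/M$.

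A \emph{colored graph} is a graph together with a color in $[K]$ for each injective homomorphism from $H$ to it. An \emph{embedding} is a color-preserving isomorphism onto an induced subgraph.

\begin{lemma}\label{l:base}
There is a colored graph $\Gamma$, depending only on $H,K,M$, in which every arc lies in a copy of $H$ and into which every coloring of $H(M)$ embeds. Moreover, for every such coloring, a uniformly random embedding has the following properties.
\begin{itemize}
\item[(i)] The images of the vertices of any one class are close to $M$ independent uniform vertices.
\item[(ii)] Let $ab\in E(H)$, let $u,u'\in U_a$ be distinct and let $v\in U_b$. The image of $(u,v,u')$ is close to a uniform arc followed by a uniform in-neighbor of its head.
\item[(iii)] Let $ab\in E(H)$ and take distinct $u_1,\dots,u_4\in U_a$ and $v_1,\dots,v_4\in U_b$. The law of their images is close to the law obtained by resampling the images of the $v_i$ as independent uniform common out-neighbors of the images of $u_1,\dots,u_4$.
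\end{itemize}
\end{lemma}
\begin{proof}
On $N$ vertices, make each pair a randomly oriented arc with probability $p$, and give each injective map from $V(H)$ a uniform color, all independently. By Chernoff's inequality and the union bound, the following holds with high probability as $N\to\infty$. For every colored graph $Q$ on at most $hM$ vertices and every $z\in V(Q)$, each embedding of $Q-z$ has $(c_{Q,z}+o(1))N$ extensions to $Q$. Here $c_{Q,z}>0$ is the probability that a given new vertex is suitable.

This gives the existence assertions. It also shows that the restriction of a uniform embedding to any set of vertices is within $o(1)$ of the distribution obtained by embedding just these vertices, one at a time, each uniformly among the available choices. The sets in (i)--(iii) are flat, so they carry no color conditions. Dropping the non-adjacency and distinctness conditions in one step changes its distribution by $O(Mp)+o(1)$. Take $p$ small and then $N$ large.
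\end{proof}

\subsection*{The host}

We call the vertices of $\Gamma$ \emph{sites}. For a homomorphism $B:H\to\Gamma$, let $\cA_B=\cA_i$ if $B$ is injective and has color $i$, and let $\cA_B=\emptyset$ if $B$ is not injective.

Take a prime $P$ with $m|T|<P\le2m|T|$, and vectors $z_e\in\mathbb F_P^{m-1}$, $e\in E(H)$, whose only linear relation up to scaling is $\sum_ez_e=0$. For each $B$, choose injective maps $\theta_{B,e}:T\to\mathbb F_P$ as follows. Each member $(s_e)_e$ of $\cA_B$ receives its own field element, which is the common value of the $\theta_{B,e}(s_e)$. Every remaining pair $(e,s)$ receives a fresh element. Then
\begin{equation}\label{e:names}
\sum_e\theta_{B,e}(s_e)z_e=0\quad\Longleftrightarrow\quad(s_e)_e\in\cA_B.
\end{equation}

For every $B$, every $a\in V(H)$ and every arc $e$ incident with $a$, introduce a variable $x_{B,a,e}\in\mathbb F_P^{m-1}$, \emph{owned} by the site $B(a)$. A vertex of $D$ \emph{over} a site $u$ is an assignment to the variables owned by $u$ that satisfies
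\begin{equation}\label{e:vertex}
\sum_{e\ni a}x_{B,a,e}=0\qquad\text{whenever }B(a)=u.
\end{equation}
For an arc $uv$ of $\Gamma$, a vertex over $u$ sends an arc of type $s$ to a vertex over $v$ if
\begin{equation}\label{e:arc}
x_{B,a,e}+x_{B,b,e}=\theta_{B,e}(s)z_e\qquad\text{whenever $e=ab$ and }B(e)=uv.
\end{equation}
There are no other arcs. Each arc has a unique type, since $uv$ lies in a copy of $H$ and the maps $\theta_{B,e}$ are injective.

\begin{proof}[Proof of Theorem \ref{t:realize}(a)]
A homomorphism $H\to D$ with pattern $(s_e)_e$ projects to a homomorphism $B:H\to\Gamma$. Read the value of $x_{B,a,e}$ from the image of $a$. Summing \eqref{e:arc} over the arcs of $H$ and using \eqref{e:vertex} gives $\sum_e\theta_{B,e}(s_e)z_e=0$. Now apply \eqref{e:names}.
\end{proof}

Let $F$ be an induced subgraph of $\Gamma$ whose arcs have been given types. A \emph{lift} of $F$ is a choice of one vertex of $D$ over each site of $F$, such that every arc of $F$ becomes an arc of the given type. The next lemma is where we use the hypothesis on separating sets.

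\begin{lemma}\label{l:extend}
Suppose that every homomorphism $B:H\to F$ has its pattern in $\cA_B$. Let $\pi:F\to H$ be a homomorphism, and let $S\subseteq V(F)$ be such that $\pi(S)$ is contained in one arc of $H$. Then every lift of $F[S]$ extends to a lift of $F$. Consequently $F$ has lifts, and a uniform lift of $F$ restricts to a uniform lift of $F[S]$.
\end{lemma}
\begin{proof}
Different homomorphisms use different variables, so fix $B:H\to\Gamma$ and put $Z=B^{-1}(S)$. Since $F$ is induced, $Z$ is flat.

We claim that if a component $C$ of $H-Z$ satisfies $B(C)\subseteq V(F)$, then it is the only component. This is clear if $H$ is solid or $Z=\emptyset$. Otherwise $H$ is a directed $h$-cycle, and $C$ is the interior of a directed walk with both ends in $Z$, of length $l$ where $2\le l\le h$. Under $\pi\circ B$ this becomes a directed walk whose ends lie in one arc of $H$, so $l\equiv0,\pm1\pmod h$. Hence $l\ge h-1$, and the claim follows.

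The values $x_{B,a,e}$ with $a\in Z$ are given. Choose the other values so that \eqref{e:arc} holds for every $e$ mapped into $F$. This is possible because each variable occurs in at most one such equation. Values at sites outside $F$ are only auxiliary. Call $\sum_{e\ni a}x_{B,a,e}$ the \emph{defect} of $a$; it vanishes on $Z$. If $e=ab$ is an arc of $H-Z$, then adding a vector to $x_{B,a,e}$ and subtracting it from $x_{B,b,e}$ preserves \eqref{e:arc}. Using a spanning tree, we can thus move all the defect of a component to any one of its vertices.

If the component has a vertex mapped outside $F$, we move the defect there, where it is irrelevant. If not, then by the claim it is the only component and $B$ maps $H$ into $F$. The total defect is then the sum of the right sides of \eqref{e:arc}, which is zero by \eqref{e:names}. This gives the extension.

Taking $S=\emptyset$ shows that lifts exist. Restriction is a surjective affine map, so it preserves uniformity.
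\end{proof}

Apply the lemma to a single arc $uv$ of type $s$. It shows that the arcs of type $s$ over $uv$ form a nonempty biregular bipartite graph. Its density is $P^{-d_{uv}}$, where the integer $d_{uv}$ does not depend on $s$ and is at most a constant $d$.

We now equalize the sizes. For each arc $uv$, give each of $u$ and $v$ a further $d-d_{uv}$ scalar variables, and add to \eqref{e:arc} the requirement that the two lists agree. Then add unconstrained variables until all sites have equally many vertices over them. Part (a) and Lemma \ref{l:extend} remain true, since each new variable is in at most one equation. The bipartite graphs just described now all have the same degree, so the classes $E_s$ have equal size. The number of variables is constant, so $D$ has size $P^{O(1)}$ and can be constructed in polynomial time.

\subsection*{Counting}

\begin{proof}[Proof of Theorem \ref{t:realize}(b)]
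Choose $\eta>0$ with $m(2\eta)^{1/8}\le\delta/2$. Let $\mu_s$ be the uniform measure on $E_s$. Apply Lemma \ref{l:reg} to $\mu_s$ and the indicator of $E(D')$, obtaining a partition of $V(D)$ and a kernel $W_s$. If $s$ occurs in no member of $\cA$, take $W_s=1$ instead.

Fix $(s_e)_e\in\cA$, and give the arcs of $H(M)$ over $e$ the type $s_e$. Since $H$ is a core, every homomorphism $H\to H(M)$ projects to an automorphism of $H$. So it is injective, and its pattern lies in some class $\cA_i$; give it the color $i$. Choose a uniform embedding of this colored graph into $\Gamma$, and then a uniform lift of its image. We obtain random vertices $X_u\in V(D)$ for $u\in V(H(M))$. Their joint law is invariant under permutations of each class $U_a$.

Lemma \ref{l:extend} applies to the image of $H(M)$. Given the sites, the vertices $X_u$, $u\in U_a$, are therefore independent and uniform over their sites. Likewise, for an arc $e=ab$ and sets $S_a\subseteq U_a$, $S_b\subseteq U_b$, the restriction to $S_a\cup S_b$ is a uniform lift. So, given the sites and $(X_u)_{u\in S_a}$, the vertices $X_v$, $v\in S_b$, are independent, and each is uniform among the common out-neighbors of type $s_e$ over its site. Combining this with Lemma \ref{l:base}, in its notation, we get:
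\begin{itemize}
\item[(I)] $(X_u)_{u\in U_a}$ is close to $M$ independent uniform vertices of $D$.
\item[(II)] $(X_u,X_v,X_{u'})$ is close to a uniform arc of $E_{s_e}$ followed by a uniform $E_{s_e}$-in-neighbor of its head.
\item[(III)] The law of $X_{u_1},\dots,X_{u_4},X_{v_1},\dots,X_{v_4}$ is close to one with the same marginal on the first four vertices, under which the last four are conditionally independent given the first four.
\end{itemize}

Fix $e=ab$. Write $s=s_e$ and $R=1_{E(D')}-W_s$, and let $A_e$ be the $M\times M$ matrix with entries $R(X_u,X_v)$ for $u\in U_a$, $v\in U_b$. The main step is to show that, for large $M$, its operator norm satisfies
\begin{equation}\label{e:norm}
\E\,(\|A_e\|/M)^8\le2\eta.
\end{equation}
The implied constants below are absolute. Enumerate $U_a=\{u_1,\dots,u_M\}$ and take distinct $v_1,\dots,v_4\in U_b$. For $i\in[4]$, let $i^+$ be its cyclic successor in $[4]$, and put
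\[
\Phi_i=R(X_{u_i},X_{v_i})\,R(X_{u_{i^+}},X_{v_i}).
\]
We have $\|A_e\|^8\le\operatorname{tr}(A_eA_e^{\mathsf T})^4$, and only $O(M^7)$ terms of this trace have a repeated index. By symmetry and (III),
\begin{equation}\label{e:trace}
\E\,(\|A_e\|/M)^8\le\E\prod_{i=1}^4\E[\Phi_i\mid X_{u_1},\dots,X_{u_4}]+O(1/M).
\end{equation}

We next remove the two superfluous vertices from each conditioning. Let $Y_i=(X_{u_{2i-1}},X_{u_{2i}})$, and for $2\le i\le M/2$ put
\[
G_i=\E[\Phi_1\mid Y_1,Y_i]-\E[\Phi_1\mid Y_1].
\]
By symmetry, $G_i=G(Y_1,Y_i)$ for a single function $G$ with $|G|\le2$. Let $\bar G$ be the uniform average of $G$ over its second argument. For $i\ne j$, property (I) shows that $\E[G_iG_j]$ and $\E[G_i\bar G(Y_1)]$ are both within $O(1/M)$ of the uniform average of $\bar G^2$. The second expectation is zero, because $\E[G_i\mid Y_1]=0$. So $\E[G_iG_j]=O(1/M)$, and the mean $G^*$ of the $G_i$ satisfies $\E(G^*)^2=O(1/M)$. Since $\E[\Phi_1G_i]=\E G_i^2=\E G_2^2$ for all $i$, we obtain
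\[
\E G_2^2=\E[\Phi_1G^*]=O(M^{-1/2}).
\]
Let $J(x,x')=\E[\Phi_1\mid Y_1=(x,x')]$, taken to be $0$ on pairs of probability zero. By \eqref{e:trace}, symmetry and (I),
\begin{equation}\label{e:four}
\E\,(\|A_e\|/M)^8\le\E\big[J(x_1,x_2)J(x_2,x_3)J(x_3,x_4)J(x_4,x_1)\big]+O(M^{-1/4}),
\end{equation}
where the $x_i$ are independent uniform vertices of $D$.

Let $\phi,\psi:V(D)\to[-1,1]$, and let $\Psi(y)$ be the average of $R(x',y)\psi(x')$ over the $E_s$-in-neighbors $x'$ of $y$. By (I), (II) and Lemma \ref{l:reg},
\begin{align*}
\E[J(x_1,x_2)\phi(x_1)\psi(x_2)]&=\E[\Phi_1\phi(X_{u_1})\psi(X_{u_2})]+O(1/M)\\
&=\E_{\mu_s}[R(x,y)\phi(x)\Psi(y)]+O(1/M)\le\eta+O(1/M).
\end{align*}
Using this in \eqref{e:four} for each fixed $x_3,x_4$ proves \eqref{e:norm}.

Now average over all ways of choosing one vertex from each class $U_a$. Each choice gives a copy of $H$ in $D$, so the product of the indicators $1_{E(D')}$ over its arcs is zero. Replace these indicators by the kernels $W_{s_e}$, one arc $e=ab$ at a time. Once the choices outside $U_a\cup U_b$ are fixed, the other factors have the form $\phi(u)\psi(v)$ with $u\in U_a$, $v\in U_b$ and $|\phi|,|\psi|\le1$. So this replacement changes the average by at most $\|A_e\|/M$. By \eqref{e:norm}, the expected average of $\prod_eW_{s_e}$ is at most $m(2\eta)^{1/8}\le\delta/2$.

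The kernels $W_{s_e}$ are step functions for a common partition of $V(D)$ into at most $4^{m/\eta^2}$ parts. By (I), the empirical distribution of $(X_u)_{u\in U_a}$ on these parts has expected $\ell_1$-distance at most $2^{m/\eta^2}M^{-1/2}+2/M$ from the distribution of a uniform vertex. For large $M$, the expected average above is therefore within $\delta/2$ of $t((W_{s_e})_e)$. This gives the second inequality of (b).

For the same reason, the expected average of $W_s(X_u,X_v)$ over $U_a\times U_b$ is within $\delta/2$ of $\E W_s$. By (II) it is also within $1/M$ of $\E_{\mu_s}W_s=|E(D')\cap E_s|/|E_s|$. This gives the first inequality. All requirements on $M$ depend only on $H$ and $\delta$.
\end{proof}

\section{Integrality gap and hardness}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\rho(H)\ge m/2>1$, we may assume that $\alpha\ge1$. Take $q,w_1,\dots,w_q,\beta$ from Lemma \ref{l:dual}, and put $w=\sum_{j=1}^qw_j$ and $\sigma=\sum_{j=1}^qw_jj/q$. Thus $\alpha\sigma<\beta\le w$. Choose a small $\xi>0$ with
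\begin{equation}\label{e:gap}
\beta':=(1-\xi)(\beta-\xi)-w\xi>\alpha(\sigma+w\xi).
\end{equation}
Let $\varepsilon_1$ be given by Lemma \ref{l:stable}. Choose a positive integer $w_0$ and $0<\varepsilon\le\xi$ with
\begin{equation}\label{e:small}
w/w_0+\varepsilon+4\varepsilon(q+1)^m\le\xi\varepsilon_1.
\end{equation}

Let $(V,\cE)$ be a $q$-system with $n$ elements and degree at most $\Delta$. Let $\Lambda$ be a set with a length function $\ell$ that takes each value $j\in\{0,\dots,q\}$ exactly $w_j$ times, and put $T=V\times\Lambda$. Order the arcs of $H$. For each tuple $(v_i)\in\cE$ and each $(\lambda_e)\in\Lambda^{E(H)}$ with $\sum_e\ell(\lambda_e)\ge q$, form the pattern
\[
\big((v_{-o_e},\lambda_e)\big)_e,\qquad\text{where }o_e=\sum_{e'<e}\ell(\lambda_{e'}).
\]
Let $\cA$ consist of these patterns and their images under the automorphisms of $H$. Each type occurs in a bounded number of them. Apply Theorem \ref{t:realize} with $\delta=\varepsilon^{m+2}/(q\Delta)$ to obtain $D$. We measure covers in units of $n|E_s|$ arcs.

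\medskip\noindent\emph{A fractional cover.}
Give each arc of type $(v,\lambda)$ the value $\ell(\lambda)/q$. By Theorem \ref{t:realize}(a), the values sum to at least $1$ along every homomorphism $H\to D$. Hence $\tau_H^*(D)\le\sigma$.

\medskip\noindent\emph{If the system is $\varepsilon$-cyclic, then $\tau_H(D)\le\sigma+w\xi$.}
Delete every class $(v,\lambda)$ with $\ell(\lambda)\ge1$ and $\chi(v)\in\{0,\dots,\ell(\lambda)-1,*\}$. This costs at most $\sigma+w\varepsilon$. Consider a pattern as above, and let $c\in\{0,\dots,q-1\}$ be the shift of its tuple. Some arc $e$ has $o_e\le c<o_e+\ell(\lambda_e)$, and then $\chi(v_{-o_e})\in\{c-o_e,*\}$. So every pattern in $\cA$ contains a deleted type.

\medskip\noindent\emph{If the system is $\varepsilon$-rich, then $\tau_H(D)\ge\beta'$.}
We may assume that $\tau_H(D)\le w$. Delete a minimum cover and apply Theorem \ref{t:realize}(b) to the remaining graph. For each $j$, choose the element $\lambda$ of length $j$ for which the fewest arcs with types in $V\times\{\lambda\}$ were deleted, and write $W_{v,j}$ for the kernel of type $(v,\lambda)$. With $v$ uniform in $V$, we have
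\begin{equation}\label{e:cost}
\E_v(1-\E W_{v,0})\le\frac w{w_0}+\delta,\qquad\tau_H(D)\ge\E_v\sum_{j=1}^qw_j(1-\E W_{v,j})-w\delta.
\end{equation}

Fix a long vector $(j_e)$. For $x\in V(D)^{V(H)}$ put
\[
Q_v(x)=\prod_{e=ab}W_{v,j_e}(x_a,x_b),\qquad I_x=\{v\in V:Q_v(x)\ge\varepsilon\}.
\]
If $|I_x|\ge2\varepsilon n$, then by \eqref{e:rich} the set $I_x$ contains at least $\varepsilon n/q$ tuples. Each of them satisfies $\prod_{e=ab}W_{v_{-o_e},j_e}(x_a,x_b)\ge\varepsilon^m$. On the other hand, for each of the at most $\Delta n$ tuples, this product has mean at most $\delta$ over $x$. Thus
\[
\Pr_x\big[|I_x|\ge2\varepsilon n\big]\le\frac{q\Delta\delta}{\varepsilon^{m+1}}=\varepsilon.
\]
For all other $x$ we have $\E_vQ_v(x)\le3\varepsilon$. It follows that $\E_v\,t((W_{v,j_e})_e)\le4\varepsilon$.

There are at most $(q+1)^m$ long vectors. By \eqref{e:small}, \eqref{e:cost} and Markov's inequality, the kernels $W_{v,0},\dots,W_{v,q}$ satisfy the hypotheses of Lemma \ref{l:stable} for at least a $1-\xi$ fraction of the $v$. That lemma and \eqref{e:cost} give $\tau_H(D)\ge\beta'$.

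\medskip
Part (b) now follows from Lemma \ref{l:ug} and \eqref{e:gap}. For part (a), use the trivial system, which gives a fixed host $D$ with $\tau_H(D)\ge\beta'>\alpha\sigma$. Replace each vertex by $k$ independent copies. The fractional cover above works for all homomorphisms, so it gives a fractional cover of the blowup of value $k^2\sigma$. Averaging over the transversal copies of $D$ shows that every cover of the blowup has size at least $k^2\beta'$. The excess $k^2(\beta'-\alpha\sigma)$ is quadratic in the number of vertices, as required.
\end{proof}

\section{Lower bound construction for undirected cycles}\label{s:cycles}

Here we close selected paths into cycles by private edges, and exclude all other $k$-cycles by random sparsification. Sparsification is used for a similar purpose in \cite{GL17}.

\begin{proof}[Proof of Theorem \ref{t:cycles}]
Put $q=k-1$, fix a small $\varepsilon>0$, and let $(V,\cE)$ be a $q$-system with $n$ elements and degree at most $\Delta$. Let $d$ be a large constant with $d-1$ a prime congruent to $1$ modulo $4$. By \cite{LPS}, for some $N\ge(nd)^{k^2}$ that is polynomial in $n$, we can construct a $d$-regular bipartite graph with sides of size $N$, girth greater than $k^2$, and second singular value at most $2\sqrt d$. On two fixed sides, each identified with $[N]$, place an independently and randomly relabeled copy $E_v$ of this graph for every $v\in V$. Let $E$ be the resulting multiset of $nNd$ edges. Implied constants below do not depend on $n$, $N$ or $d$.

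A \emph{route} is a tuple $(v_i)\in\cE$ together with a walk that starts in the first side and whose successive edges belong to $E_{v_0},\dots,E_{v_{q-1}}$. There are $O(nNd^q)$ routes. A given edge lies in $O(d^{q-1})$ of them, and two given edges lie in $O(d^{q-2})$.

\medskip\noindent\emph{Claim.} There is $c=c(q,\varepsilon,\Delta)>0$ such that, if the system is $\varepsilon$-rich and $d$ is large, then every $F\subseteq E$ with $|F|\ge5\varepsilon|E|$ contains at least $cnNd^q$ routes.

\medskip
Apply Lemma \ref{l:reg}, with a small $\eta\le\varepsilon/2$, to the uniform measure $\mu_v$ on $E_v$ and the indicator of $F\cap E_v$. This gives a step function $W_v$, not necessarily symmetric. For large $d$, the expander mixing lemma applied to each step gives
\begin{equation}\label{e:mix}
\big|\E_{\mu_v}[1_{F\cap E_v}(x,y)\phi(x)\psi(y)]-\E[W_v(x,y)\phi(x)\psi(y)]\big|\le2\eta\qquad(|\phi|,|\psi|\le1).
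\end{equation}
In particular $\E_v\E W_v\ge4\varepsilon$. So for at least an $\varepsilon$ fraction of the pairs $(x,y)$, at least $2\varepsilon n$ elements $v$ have $W_v(x,y)\ge\varepsilon$. For a tuple, let $W$ be the pointwise product $\prod_iW_{v_i}$. By \eqref{e:rich}, the sum of $\E W$ over all tuples is at least $\varepsilon^{q+2}n/q$.

The density of walks with successive weights $W_{v_0},\dots,W_{v_{q-1}}$ is at least the density of $K_{q,q}$ in $W$, which is at least $(\E W)^{q^2}$ by Jensen's inequality. By convexity, these densities sum to at least $2cn$, where $2c=\Delta(\varepsilon^{q+2}/(q\Delta))^{q^2}$. Now use \eqref{e:mix} to replace the weights, one at a time, by the adjacency operators of $F\cap E_{v_i}$ divided by $d$. All operators involved, and their transposes, are contractions in the maximum norm. So for each tuple, the number of routes in $F$ divided by $Nd^q$ is within $2q\eta$ of the walk density. Taking $2q\eta\Delta\le c$ proves the claim.

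\medskip
Select each route independently with probability $8/(cd^{q-1})$. In the rich case, by Chernoff's inequality and the union bound, with probability at least $1-(2/\mathrm e)^{|E|}$ every set $F$ as in the claim contains at least $|E|$ selected routes.

Remove every edge that lies on a cycle of length at most $k^2$ in $E$, counting two parallel edges as a cycle. In such a cycle, the edges from any one $E_v$ form vertex-disjoint paths. A given family of such paths with $j$ edges lies in $E_v$ with probability $O((d/N)^j)$. So the expected number of removed edges is $O((nd)^{k^2})=O(N)$.

Discard every selected route that uses a removed edge, repeats an edge, or belongs to a \emph{circuit}. Here a circuit consists of distinct selected routes $P_1,\dots,P_r$, where $2\le r\le k$, and distinct edges $e_i\in P_i\cap P_{i+1}$, with indices modulo $r$. The expected number of selected routes of the first two kinds is $O(nN)$. The expected number of circuits of length $r$ is
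\[
O\big(nNd^q\cdot d^{(q-1)(r-2)}\cdot d^{q-2}\cdot d^{-(q-1)r}\big)=O(nN).
\]
So for large $d$, with probability at least $0.9$ fewer than $|E|=nNd$ routes are discarded. The remaining routes are paths. Let $D$ consist of the remaining edges and one \emph{new} edge joining the ends of each remaining route. By the girth condition and the absence of circuits, $D$ is simple.

Consider a $k$-cycle of $D$. It has $r\ge1$ new edges. Replacing them by their routes gives a closed walk of length at most $k^2$. This walk lies in a forest, so it traverses each edge an even number of times. Hence every edge that lies in exactly one of the $r$ routes belongs to the cycle. As the routes contain no circuit, there are at least $rq-2(r-1)$ such edges. Thus $q+1\ge r+rq-2(r-1)$, which forces $r=1$. So the $k$-cycles of $D$ are exactly the remaining routes with their new edges.

It follows that $\tau^*_{C_k}(D)\le|E|/q$, and that some minimum cover uses no new edge. If the system is $\varepsilon$-cyclic, the classes $E_v$ with $\chi(v)\in\{0,*\}$ meet every route, so $\tau_{C_k}(D)\le(1/q+\varepsilon)|E|$. If it is $\varepsilon$-rich, then with probability at least $0.8$ every subset of $E$ of size at least $5\varepsilon|E|$ contains a remaining route, so $\tau_{C_k}(D)\ge(1-5\varepsilon)|E|$. For small $\varepsilon$, the trivial system gives the first assertion of the theorem, and Lemma \ref{l:ug} gives the second.
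\end{proof}

Some hypothesis on $H$ is necessary in Theorem \ref{t:main}(b). For the star with $k$ edges we have $\rho(H)=k$, yet $H$-cover can be solved in polynomial time (see \cite{GH}). We do not know whether the threshold is $b(H)$ for every $3$-connected graph $H$. For even cycles, our results place it between $k-1$ and $k$. The numerical value of $\rho(\tri)$ also remains to be determined.

\end{document}
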